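# Market equilibria and EFX under lexicographic preferences with ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini, Mammadov and Wąs showed that weakly lexicographic goods admit an allocation that is EFX, maximin-share fair and Pareto optimal. We improve this theorem in two directions. On the same domain we compute a competitive equilibrium for all generic budgets. This yields, for arbitrary entitlements, a Pareto optimal allocation that is EFX between coalitions and gives every agent her AnyPrice share inside every group. On a larger, non-additive domain we compute allocations that are EFX and Pareto optimal. Finally, we show that weakly lexicographic chores always admit an EFX and Pareto optimal allocation for three agents, which is best possible.

## 1. Introduction

There are agents $N=\{1,\dots,n\}$ and a set $M$ of $m$ items. An *allocation* is a partition $A=(A_i)_{i\in N}$ of $M$. We write $A(K)=\bigcup_{i\in K}A_i$.

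A *weakly lexicographic* agent $i$ splits the goods into classes $C_i^1,C_i^2,\dots$, from best to worst. She has $S\succ_i S'$ if the vector $(|S\cap C_i^\ell|)_\ell$ is lexicographically larger than that of $S'$.

An allocation is *EFX* if $A_i\succeq_i A_j-g$ for all $i,j$ and $g\in A_j$. It is *Pareto optimal* (PO) if no allocation is weakly better for all agents and strictly better for one. A *competitive equilibrium* for budgets $b$ is an allocation with item prices $p$ such that $p(A_i)\le b_i<p(S)$ for every $i$ and every $S\succ_i A_i$.

Given entitlements $w_i>0$, we use two stronger fairness notions.

* **Coalitional EFX.** Let $K,K'\subseteq N$ with $w(K)\ge w(K')$, and let $g\in A(K')$. Then $A(K')-g$ cannot be divided among $K$ so that every member of $K$ is strictly better off.
* **Groupwise APS.** For every $K\subseteq N$ and $i\in K$, there are prices $q\ge0$ such that every $S\subseteq A(K)$ with $S\succ_i A_i$ has $q(S)>\frac{w_i}{w(K)}\,q(A(K))$. That is, $i$ gets her AnyPrice share [4] in the instance $(K,A(K))$.

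For equal entitlements, coalitional EFX implies EFX. Groupwise APS then implies the *groupwise maximin share* guarantee (GMMS) [7]: every partition of $A(K)$ into $|K|$ parts has a part, namely the cheapest, that $i$ does not strictly prefer to $A_i$. The case $K=N$ is the maximin share guarantee (MMS).

### Previous results

Hosseini, Mammadov and Wąs [14, Theorem 3] and, independently, Aziz et al. [3] compute EFX, MMS and PO allocations of weakly lexicographic goods with equal entitlements. MMS with PO was obtained earlier in [10]. Teh [19] obtains exact MMS allocations beyond this domain.

Competitive equilibria for generic budgets exist for *strict* lexicographic preferences [6]. They can fail to exist for additive preferences [18].

Outside the additive domain, EFX and PO are compatible for matroid rank valuations when unwanted goods may be discarded [5]. For submodular valuations, EFX allocations need not exist [1], and even EF1 can conflict with PO [15]. EFX can conflict with PO for strictly positive additive valuations [16].

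For weakly lexicographic chores, [14] obtains EFX and PO for two agents and leaves the general case open. The counterexample of He and Tao [13] covers $n\ge4$. For three agents, EFX with PO was known for bivalued costs [12].

### New results

Put $Q=(2m+1)^m$. Call $b\in\mathbb R_{>0}^n$ *generic* if $a\cdot b\ne0$ for every nonzero $a\in\mathbb Z^n$ with $\|a\|_\infty\le Q$. This excludes finitely many hyperplanes.

**Theorem 1.** *Consider weakly lexicographic goods.*

*(a) Every generic budget vector admits a competitive equilibrium with a PO allocation. For rational budgets it can be computed in polynomial time.*

*(b) For any positive rational entitlements, an allocation that is PO, coalitionally EFX and groupwise APS can be computed in polynomial time. It can be chosen to be a competitive equilibrium for budgets arbitrarily close to the entitlements.*

The improvement is strict even for equal entitlements. Take three copies of a good $a$ and six copies of a good $c$. Agents 1 and 2 prefer $a$, and agents 3 and 4 prefer $c$. The algorithm of [14] returns $(aa,\,a,\,ccc,\,ccc)$, which is EFX, MMS and PO. It is not GMMS: agent 2 can split the goods of $\{1,2,3\}$ into three copies of $ac$.

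Our second theorem takes up the question in [14] of extensions to combinatorial preferences. The class of a good may now depend on what the agent already owns. An agent has a *lexicographic submodular* preference if it is given by a function $\kappa(g\mid S)\in\{1,\dots,k\}$, defined for $g\notin S$, such that:

* $\kappa(g\mid S)\le\kappa(g\mid S')$ whenever $S\subseteq S'$;
* the multiset of classes obtained by inserting the goods of a bundle one at a time does not depend on their order.

Bundles are compared lexicographically by their class counts. These are the order-neutral submodular valuations of [9] with marginal values $(m+1)^{-\kappa}$.

Weakly lexicographic preferences are the case where $\kappa$ does not depend on $S$. Another example is a reviewer for whom each further paper on a topic falls into a weakly worse class. A third is any matroid rank function with ties broken by cardinality.

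**Theorem 2.** *Lexicographic submodular preferences always admit an EFX and PO allocation. Given oracles for the functions $\kappa$, one can be computed in time polynomial in $n,m,k$.*

**Theorem 3.** *Weakly lexicographic chores always admit an EFX and PO allocation when $n\le3$, and one can be computed in polynomial time.*

Theorem 3 is tight. For each $n\ge4$ and $r>\lceil n/2\rceil+1$, He and Tao [13, Theorem 2] give an instance with $2n+1$ chores and costs in $\{1,r\}$ that has no EFX and PO allocation. For $r>2n+1$ this instance is weakly lexicographic.

We do not prove an MMS guarantee in Theorem 2. We also do not settle EFX *without* PO for weakly lexicographic chores when $n\ge4$.

## 2. Proof of Theorem 1

We run a descending-price auction. Its demands are those of Jefferson's apportionment method. The idea of deriving fairness from slightly perturbed budgets is due to Budish [8].

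### The auction

Maintain the set $R$ of unsold goods and remaining budgets $\beta_i\ge0$, not all zero. Initially $R=M$ and $\beta=b$. While $R\neq\emptyset$, perform the following stage.

Let $F_i$ be the set of agent $i$'s best goods in $R$. Call $d\in\mathbb Z_{\ge0}^n$ *feasible* if there are disjoint sets $X_i\subseteq F_i$ with $|X_i|=d_i$.

Let $\pi$ be the largest price at which the demand vector $(\lfloor\beta_i/\pi\rfloor)_i$ is infeasible. Demand is infeasible at the price $\max_i\beta_i/(m+1)$ and is zero at high prices. So $\pi$ exists, has the form $\beta_i/u$ with $u\le m+1$, and satisfies
$$\pi\ge\max_i\beta_i/(m+1).\tag{1}$$

Demand just above $\pi$ is feasible. Raise its coordinates one at a time to the demand at $\pi$, and stop just before feasibility fails. This gives a feasible $d$ and an agent $j$ such that $d+e_j$ is infeasible and
$$d_i\pi\le\beta_i\le(d_i+1)\pi\quad\text{for all }i,\qquad \beta_j=(d_j+1)\pi.\tag{2}$$

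Let $(X_i)$ realize $d$. Hall's theorem, applied to $d+e_j$ and to $d$, gives a set $J\ni j$ such that $T=\bigcup_{i\in J}F_i$ has exactly $\sum_{i\in J}d_i$ goods. Hence the sets $X_i$ with $i\in J$ partition $T$, and all other $X_i$ avoid $T$. Enlarge $J$ to $\{i:F_i\subseteq T\}$. The added agents have $X_i=\emptyset$.

Sell $X_i$ to each $i\in J$ at price $\pi$ per good, and remove $T$ from $R$. By (2), each agent of $J$ has at most $\pi$ left, and $j$ has exactly $\pi>0$ left. This ends the stage.

Since $T\supseteq F_j\neq\emptyset$, there are at most $m$ stages. Let $(A,p)$ be the outcome.

**Lemma 4.** *Stage prices never increase, and every price is at least $\max_i b_i/(m+1)^m$.*

*Proof.* After a stage with price $\pi$, consider any higher price. Agents in $J$ demand nothing. An agent $i\notin J$ demands at most $d_i$ goods, and $X_i$ lies in her new best set $F_i\setminus T$. So demand is feasible, and the next price is at most $\pi$. Agent $j$ retains $\pi$, so the lower bound follows by iterating (1). ∎

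Write $C_i^{\le\ell}=C_i^1\cup\dots\cup C_i^\ell$.

**Lemma 5.** *If $S\sim_i A_i$, then $p(S)\ge p(A_i)$. If $S\succ_i A_i$ and their counts first differ in class $\ell$, then for some good $g$,*
$$p(S\cap C_i^{\le\ell})\ \ge\ p(A_i\cap C_i^{\le\ell})+p(g)\ \ge\ b_i.\tag{3}$$

*Proof.* Agent $i$ buys from a class only in the stage that exhausts it. By Lemma 4, each of her goods is therefore a cheapest good of its class. This proves the first claim. It also proves the first inequality of (3), for any $g\in S\cap C_i^\ell$.

Now consider the stage that exhausts $C_i^{\le\ell}$, with price $\pi$. In that stage $F_i\subseteq T$, so $i\in J$. Her purchases by the end of the stage are exactly $A_i\cap C_i^{\le\ell}$. Hence $b_i-p(A_i\cap C_i^{\le\ell})\le\pi\le p(g)$. ∎

### Part (a)

Put $u=d_j+1\le m+1$. A stage replaces $\beta_i$ by $\beta_i-(d_i/u)\beta_j$ for $i\in J$ and fixes the other coordinates. This linear map has determinant $1/u$. Multiplying it by $u$ gives an integer matrix whose absolute row sums are at most $2m+1$.

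So each final $\beta_i$ is a positive multiple of $a\cdot b$, for some nonzero integer vector $a$ with $\|a\|_\infty\le Q$. For generic $b$ it is nonzero, and hence $p(A_i)<b_i$ for every $i$.

Multiply all prices by a factor slightly above 1. Each $A_i$ remains affordable, and by (3) every better bundle becomes unaffordable. This is a competitive equilibrium.

By Lemma 5, an equally good bundle costs at least $p(A_i)$, and a better bundle costs more. A Pareto improvement would thus have total price above $p(M)$, which is impossible.

Each stage needs polynomially many bipartite matching computations. The description of the linear maps shows that all numbers have polynomial length.

### Part (b)

Scale $w$ to positive integers. Choose a rational $\varepsilon$ with $0<\varepsilon\le1/(4nQ)$, and set $b_i=w_i+\varepsilon^i$.

For a nonzero integer vector $a$ with $\|a\|_\infty\le Q$, the expression $a\cdot b=a\cdot w+\sum_i a_i\varepsilon^i$ is a nonzero integer polynomial in $\varepsilon$. Its lowest nonzero term outweighs the rest, since $Q\varepsilon/(1-\varepsilon)<1$. So $b$ is generic and part (a) applies.

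We use the unscaled prices $p$. Put $\gamma=1/Q$. Every good costs at least $\gamma$, and $b(K)\le w(K)+\gamma/4$ for all $K$.

*Coalitional EFX.* By (3), better bundles for all members of $K$ cost at least $w(K)$ in total. But $p(A(K')-g)\le w(K')+\gamma/4-\gamma<w(K)$.

*Groupwise APS.* Fix $i$. We construct prices $q$ with $0\le q\le p$ such that
$$q(A_i)\le b_i-\gamma/2,\qquad q(S)\ge b_i\ \text{ for all }S\succ_i A_i.$$
If $p(A_i)\le b_i-\gamma/2$, take $q=p$.

Otherwise $A_i\ne\emptyset$. Let $L$ be the last class that $A_i$ meets. Lower the price of one good of $A_i\cap C_i^L$ by $\gamma/2$. Let $S\succ_iA_i$, with first difference in class $\ell$.

* If $\ell<L$, then (3) is unaffected.
* If $\ell\ge L$, then (3) gives $q(S)\ge p(A_i)+\gamma-\gamma/2>b_i$.

For every $K\ni i$ we now have $q(A(K))\le b(K)-\gamma/2<w(K)$. So every $S\succ_iA_i$ has $q(S)>w_i>\frac{w_i}{w(K)}q(A(K))$. ∎

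## 3. Proof of Theorem 2

We grow the smallest bundle first, as in Yankee Swap [20], and freeze some agents, as in [2, 3, 14]. The new ingredient is Lemma 7, which identifies the agents who can safely be frozen.

### One agent

Let $r^h(S)$ be the number of goods of class at most $h$ when $S$ is inserted one good at a time. Thus $r^0=0$ and $r^k(S)=|S|$. Bundles are compared lexicographically by $(r^1,\dots,r^k)$.

The marginal $r^h(S+g)-r^h(S)$ is 1 if $\kappa(g\mid S)\le h$, and 0 otherwise. So each $r^h$ is a matroid rank function, as observed in [9]. Moreover, for $X\subseteq Y$ and $h\le h'$,
$$r^h(Y)-r^h(X)\ \le\ r^{h'}(Y)-r^{h'}(X)\ \le\ |Y\setminus X|.\tag{4}$$

Call $X\subseteq R$ *ideal in $R$* if $r^h(X)=\min(|X|,r^h(R))$ for all $h$. An ideal set is weakly better than every subset of $R$ of the same size, and strictly better than every smaller one.

**Lemma 6.** *For $0\le t\le|R|$, the ideal $t$-subsets of $R$ are the bases of a matroid with rank function*
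$$\rho^t(X)=\min_{0\le h\le k}\big[r^h(X)+\max(0,\,t-r^h(R))\big].$$
*If $\ell\ge1$ is least with $r^\ell(R)\ge t$, the minimum is attained at $h=\ell-1$ or $h=\ell$.*

*Proof.* By (4), the bracket is nonincreasing in $h$ for $h\le\ell-1$, and nondecreasing for $h\ge\ell$. So $\rho^t=\min(r^\ell,\,r^{\ell-1}+c)$, where $c=t-r^{\ell-1}(R)\ge0$.

The function $\delta=r^\ell-r^{\ell-1}$ has marginals in $\{0,1\}$. At $X$, the marginals of $\rho^t$ are those of $r^\ell$ if $\delta(X)<c$. Otherwise they are the weakly smaller marginals of $r^{\ell-1}$. They therefore lie in $\{0,1\}$ and weakly decrease as $X$ grows. Also $\rho^t(\emptyset)=0$ and $\rho^t(R)=t$.

Finally, a $t$-set $X$ has $\rho^t(X)=t$ exactly when $r^h(X)\ge\min(t,r^h(R))$ for all $h$. ∎

Note that $\rho^{t+1}\ge\rho^t$. Also, if $X$ is ideal in $R$, then a set that is ideal in $X$ is ideal in $R$. So an ideal set contains ideal sets of all smaller sizes.

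**Lemma 7.** *Let $X$ be an ideal $t$-subset of $R=T\sqcup R'$. Put $P=X\cap T$ and $a=|P|$, and suppose $\rho^t(R')=t-a$. Then $X\cap R'$ is ideal in $R'$. Moreover, if $Y\subseteq R'$ contains an ideal $(t-a)$-subset of $R'$ and $Z\subseteq R$, then:*

1. *$P\cup Y$ contains an ideal $t$-subset of $R$.*
2. *If $|Z\cap T|<a$, then $Z\prec P\cup Y$.*
3. *If $|Z\cap T|=a$ and $Z\cap R'\preceq Y$, then $Z\preceq P\cup Y$. The conclusion is strict if $Z\cap R'\prec Y$.*

*Proof.* Put $X'=X\cap R'$. Let $\lambda\in\{\ell-1,\ell\}$ attain the minimum defining $\rho^t(R')$. We claim that
$$r^\lambda(X)=r^\lambda(R')+a.$$
If $\lambda=\ell$, both sides equal $t$. If $\lambda=\ell-1$, both sides equal $r^{\ell-1}(R)$.

Deleting $P$ lowers a rank by at most $a$, so $r^\lambda(X')=r^\lambda(R')$. By (4), $r^h(X')=r^h(R')$ for all $h\le\lambda$. For $h>\lambda$ we have $r^h(X)=|X|$, and so $r^h(X')=|X'|$. Thus $X'$ is ideal in $R'$.

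Let $W\subseteq R'$ be any set with $r^\lambda(W)=r^\lambda(R')$. For $h\le\lambda$, the set $W$ spans $R'$ in the matroid $r^h$. So $r^h(P\cup W)=r^h(P\cup R')\ge r^h(X)$. Together with (4), this gives
$$r^h(P\cup W)=\begin{cases}r^h(R)&h<\lambda,\\ a+r^h(W)&h\ge\lambda.\end{cases}\tag{5}$$

Any ideal $(t-a)$-subset $W$ of $R'$ has the same ranks as $X'$. By (5), $P\cup W$ has the same ranks as $X$. This proves statement 1 and shows that (5) applies to $Y$.

Put $Z'=Z\cap R'$. For all $h$ we have $r^h(Z)\le r^h(R)$ and $r^h(Z)\le|Z\cap T|+r^h(Z')$.

Suppose that $|Z\cap T|<a$, or that $|Z\cap T|=a$ and $r^\lambda(Z')<r^\lambda(R')$. By (5), the ranks of $Z$ are at most those of $P\cup Y$ below level $\lambda$, and strictly smaller at level $\lambda$. Hence $Z\prec P\cup Y$.

In the remaining case, $|Z\cap T|=a$ and (5) applies to $Z'$. Then all ranks of $Z$ are at most those of $P\cup Z'$. The sets $Z'$ and $Y$ have equal ranks up to level $\lambda$. So, by (5), $P\cup Z'$ compares with $P\cup Y$ exactly as $Z'$ compares with $Y$. ∎

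### The recursion

We use the following form of the matroid union theorem [11; 17, Chapter 42]. Matroids on $R$ with rank functions $\rho_1,\dots,\rho_n$ have pairwise disjoint bases if and only if
$$|R\setminus R'|\ge\sum_i\big(\rho_i(R)-\rho_i(R')\big)\quad\text{for all }R'\subseteq R.$$
Disjoint bases or a violating set can be found in polynomial time.

**Proposition 8.** *Let $R\subseteq M$ and $\emptyset\ne U\subseteq N$. Let $(X_i)_{i\in N}$ be disjoint sets, with $X_i$ ideal in $R$ for agent $i$. Suppose the sizes $|X_i|$ for $i\in U$ differ by at most one. Then there is an allocation $A$ of $R$ such that:*

*(i) each $A_i$ contains an ideal $|X_i|$-subset of $R$, and $|A_i|=|X_i|$ for $i\notin U$;*

*(ii) EFX holds between any two agents of $U$;*

*(iii) $A$ is PO among the allocations of $R$ to $N$.*

Theorem 2 is the case $R=M$, $U=N$, $X_i=\emptyset$.

*Proof.* We use induction on $|R|$. Put $t_i=|X_i|$. Repeatedly choose $j\in U$ with the smallest $t_j$, and raise $t_j$ by one if disjoint ideal sets of the new sizes exist. Replace $(X_i)$ by these sets. The sizes in $U$ still differ by at most one, and it suffices to prove the claim for the new sets.

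If $\sum_it_i$ reaches $|R|$, return $(X_i)$. Since the sets are ideal, (i) and (ii) hold. A weakly better bundle for $i$ has at least $t_i$ goods, and a strictly better one has more. This gives (iii).

Otherwise, raising some $t_j$ fails while $\sum_it_i<|R|$. Take a violating set $R'$ and put $T=R\setminus R'$, which is nonempty. Let $P_i=X_i\cap T$ and $a_i=|P_i|$. The violated inequality and $\rho_j^{t_j+1}\ge\rho_j^{t_j}$ give the first step of
$$|T|\ \le\ \sum_i\big(t_i-\rho_i^{t_i}(R')\big)\ \le\ \sum_ia_i\ \le\ |T|.$$
The second step holds term by term, because $X_i\cap R'$ is independent. So equality holds throughout. The sets $P_i$ partition $T$, and Lemma 7 applies to every agent.

Let $U'$ consist of the agents of $U$ with the smallest $a_i$. Apply the induction hypothesis to $R'$, $U'$ and the sets $X_i\cap R'$. Call the result $(Y_i)$, and set $A_i=P_i\cup Y_i$.

Property (i) follows from Lemma 7(1). Moreover, $|A_i|=t_i$ for all $i\notin U'$.

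For (ii), take $i,i'\in U$ and $g\in A_{i'}$, and put $Z=A_{i'}-g$.

* If $i'\notin U'$, then $|Z|\le t_i$. So $Z\preceq_iA_i$ by (i).
* If $i'\in U'$, then $|Z\cap T|\le a_{i'}\le a_i$. If $|Z\cap T|<a_i$, apply Lemma 7(2). Otherwise $i\in U'$ and $g\in Y_{i'}$. Then $Z\cap R'\preceq_iY_i$ by induction, and Lemma 7(3) applies.

For (iii), let $B$ be an allocation of $R$ with $B_i\succeq_iA_i$ for all $i$. Lemma 7(2) gives $|B_i\cap T|\ge a_i$ for all $i$, so equality holds. The strict part of Lemma 7(3) gives $B_i\cap R'\succeq_iY_i$. Since $(Y_i)$ is PO, $B_i\cap R'\sim_iY_i$ for all $i$. Lemma 7(3) now gives $B_i\preceq_iA_i$ for all $i$.

The recursion has depth at most $m$, with at most $m$ matroid union computations per level. ∎

## 4. Proof of Theorem 3

For chores, the classes run from costliest to cheapest, and a lexicographically smaller count vector is cheaper. Write $\le_i$ for "weakly cheaper for $i$". EFX means $A_i-e\le_iA_j$ for all $i,j$ and $e\in A_i$.

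An *improving cycle* is a cyclic sequence of distinct chores in which the owner of each chore finds the next one weakly cheaper, and at least one comparison is strict. An allocation is PO if and only if it has no improving cycle [10, Lemma 4.14; 14, Theorem 5].

This gives a **stacking rule**. Suppose an allocation is PO on each of two disjoint sets $M_1$ and $M_2$. Suppose also that every agent finds her chores in $M_1$ strictly cheaper than every chore in $M_2$. Then the allocation is PO on $M_1\cup M_2$, because no improving cycle can step from $M_1$ to $M_2$.

One agent is trivial. For two agents, solve the goods instance with the same classes and exchange the two bundles [14, Remark 1]. For three agents we use induction on $m$, and may assume $m\ge2$.

A chore is an agent's *sole worst* if it forms her first class by itself. If two agents have the same sole worst chore, give it to the third agent and let those two divide the rest. The result is EFX, and it is PO by stacking. So assume that sole worst chores of different agents are distinct.

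### Step 1: light and heavy chores

Temporarily merge each agent's sole worst chore, if she has one, into her second class. Start with $S=M$. While some agent is not indifferent among the chores of $S$, delete her cheapest chores from $S$.

Let $L_i$ be the set of chores that are strictly cheaper for $i$, in her merged order, than those of the final $S$. Call them *light* for $i$, and call all other chores *heavy* for $i$. Now return to the true preferences. We have:

* $S\neq\emptyset$, and $O:=M\setminus S$ equals $L_1\cup L_2\cup L_3$.
* Each agent has at least two heavy chores, and each of her light chores is strictly cheaper than each of her heavy ones.
* For each agent, every chore of $S$ other than her sole worst is a cheapest heavy chore.

### Step 2: patterns

A *pattern* consists of a PO allocation $(Z_1,Z_2,Z_3)$ of $O$ with $Z_i\subseteq L_i$, and integer offsets $d_i\ge0$. Put $\sigma_{ij}=d_j+|Z_j\setminus L_i|-d_i$. For all $i\ne j$ we require one of the following:

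* $\sigma_{ij}\ge1$;
* $\sigma_{ij}=0$ and $Z_i-e\le_iZ_j\cap L_i$ for all $e\in Z_i$;
* $\sigma_{ij}=-1$ and $Z_i=\emptyset$.

In particular, $\sigma_{ij}\ge0$ suffices when $|Z_i|\le1$. The *total* of the pattern is $d_1+d_2+d_3$.

Suppose $|S|$ exceeds the total by $3q$, for an integer $q\ge0$. Give agent $i$ the set $Z_i$ and $q+d_i$ chores of $S$.

Assume first that nobody receives her sole worst chore. Then all heavy chores of $i$ are cheapest heavy chores, and in her view $j$ holds $\sigma_{ij}$ more heavy chores than she does. Each of the three conditions therefore gives EFX. No improving cycle lies inside $S$, so stacking gives PO.

If at least two agents receive chores of $S$, this assumption can be met. An agent holding her sole worst chore swaps it for another agent's chore of $S$.

The construction also works if $|S|=1$ and the recipient has $Z_i=\emptyset$. Her bundle is then a singleton, and stacking still applies.

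### Step 3: finding patterns

We find a pattern whose total is at most $|S|$ and congruent to $|S|$ modulo 3. "Share" means divide in an EFX and PO way, using induction or the two-agent result. Pareto optimality of $(Z_i)$ always follows by stacking.

Label the agents so that $|L_1|$ is largest, and put $R=O\setminus L_1$.

**Case I: $R=\emptyset$.** Let $G=\{i:L_i=O\}$ and $g=|G|$. For $1\le u\le g$, let $u$ agents of $G$ share $O$ at offset 0. The other agents get nothing from $O$ and have offset 1. When $u=1$, any of the agents outside $G$ may instead have offset 2, since $O$ contains a heavy chore for them.

This gives the totals $3-g$, $4-g$ and $5-g$. Here $|S|\ge2$, because $S$ is the set of agent 1's heavy chores. So one of these totals is suitable. The pattern with total 2 has offsets $(0,1,1)$. Thus at least two agents always receive chores of $S$.

**Case II: $|R|=1$ and another agent, say 2, has $L_2=L_1$.** Put $Z_3=R$. Either agents 1 and 2 share $L_1$, with offsets $(0,0,0)$, or agent 1 takes $L_1$, with offsets $(0,1,0)$ or $(0,1,1)$. The last pattern uses $L_1\not\subseteq L_3$, which follows from the maximality of $|L_1|$. Step 2 applies in all three cases.

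**Case III: all remaining instances.** We can label the agents so that $R=O\setminus L_1\ne\emptyset$ and
$$|L_1\setminus L_i|\ \ge\ \max\big(1,\ \min(2,|L_i\setminus L_1|)\big)\qquad(i=2,3).\tag{6}$$
If no other light set equals $L_1$, this follows from maximality. Otherwise, say $L_2=L_1$. Then $|L_1\setminus L_3|\ge|L_3\setminus L_1|\ge2$, and we exchange the names of agents 1 and 3.

Set $Z_1=L_1$ and $d_1=0$. Agent 1's condition towards $j$ holds if $Z_j\ne\emptyset$ or $d_j\ge1$. By (6), the condition of $i\in\{2,3\}$ towards agent 1 holds if $d_i\le1$, or if $d_i=2$ and $Z_i=\emptyset$.

*Case IIIa: one of the other agents, say 2, has $R\subseteq L_2$.* Take $Z_2=R$ and $Z_3=\emptyset$, with offsets $(0,0,1)$ or $(0,1,2)$. For total 2, use the offsets $(0,0,2)$ if $R\not\subseteq L_3$. If $R\subseteq L_3$, let agents 2 and 3 share $R$ instead, with offsets $(0,1,1)$.

*Case IIIb: otherwise.* Label agents 2 and 3 so that $|R\cap L_2|\ge|R\cap L_3|$. Take $Z_2=R\cap L_2$ and $Z_3=R\setminus L_2$. Then $|Z_2\setminus L_3|\ge|Z_3|\ge1$. So the offsets $(0,0,0)$, $(0,0,1)$ and $(0,1,1)$ all give patterns.

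Step 2 completes the proof except in two situations. In both, $x$ denotes agent 3's sole worst chore.

* (α) Case IIIa with $S=\{x,s\}$ and $R\not\subseteq L_3$.
* (β) Case IIIb with $S=\{x\}$.

### Step 4: the two exceptions

Put
$$B=L_1\setminus L_2,\qquad C=L_2\setminus L_1,\qquad H=M\setminus(L_1\cup L_2\cup\{x\}).$$
Thus $H=\{s\}$ in (α), and $H=Z_3$ in (β).

Since $x\in S$, agent 3's heavy chores other than $x$ form her second class, which we call $Y$. The set $Y$ meets $L_1$ by (6). It meets $C$ by the conditions defining (α) and Case IIIb. For agents 1 and 2, $x$ is a cheapest heavy chore.

If $|C|=1$ or $|H|\ge2$, use the allocation $(L_1,\,C+x,\,H)$. It comes from the same sets $Z_i$, with offsets $(0,1,1)$ in (α) and $(0,1,0)$ in (β). These are patterns, since $\sigma_{23}=|H|-1$ and $\sigma_{32}\ge1$.

So assume $H=\{s\}$ and $|C|\ge2$. By (6), also $|B|\ge2$. We use the following observation.

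> (†) Suppose agent 3 holds $s$, agent 1 or 2 holds $x$, and agents 1 and 2 otherwise hold only their light chores. Then the allocation is PO if it is PO on $L_1\cup L_2$.

Indeed, nobody would accept $x$ in exchange for another chore she holds, so no improving cycle contains $x$. In such a cycle, the predecessor of $s$ must then belong to agent 3. So $s$ can be deleted from the cycle.

**(a) $|C|\ge3$.** Choose $c\in C$ cheapest for agent 3 and, subject to that, costliest for agent 2. Use
$$(L_1+x,\ C-c,\ \{s,c\}).$$

* Agent 1 sees at least two heavy chores in each other bundle.
* Agent 2 holds only light chores and sees a heavy chore in each other bundle.
* Agent 3 has one chore left after a removal, and the other bundles contain $x$ and a chore of $Y$, respectively.

So EFX holds. The choice of $c$ excludes improving cycles inside $C$. Stacking and (†) give PO.

The symmetric allocation works if $|B|\ge3$ and $B\cap Y\ne\emptyset$. We may therefore assume that $|C|=2$, and that $|B|=2$ or $B\cap Y=\emptyset$.

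**(b) $|L_1\cap Y|\ge2$ or $|L_2\cap Y|\ge2$.** Use $(L_1,\{x\},C+s)$ in the first case and $(\{x\},L_2,B+s)$ in the second.

The agent holding her light set envies nobody, and the holder of $x$ has a singleton. Agent 3 has either three chores in total or at most one chore of $Y$. After any removal, her bundle costs at most as much as two chores of $Y$. So EFX holds. Stacking and (†) give PO.

**(c) Otherwise.** Then $L_1\cap Y=\{z\}$ and $L_2\cap Y=\{y\}$, with $y\in C$ and hence $z\in B$. So $L_3=O\setminus\{y,z\}$. Take
$$(Z_1,Z_2,Z_3)=(\{z\},\{y\},L_3).$$
This is PO by stacking $L_3$, $\{z\}$, $\{y\}$ in that order. Since $|B|,|C|\ge2$, each $Z_j$ contains a heavy chore for each other agent. Hence the offsets $(1,1,0)$ in (α), and $(1,0,0)$ in (β), give a pattern. In both cases $S$ can be assigned so that nobody receives her sole worst chore, and Step 2 applies.

Every step takes polynomial time, and there is at most one recursive call, on fewer chores. ∎
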